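\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Bargaining power from two wages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sequential auction model of the labor market, a wage reflects the two best offers a worker has received and the worker's bargaining power. Estimates of the model have relied on employer data or on parametric distributions. This paper shows that bargaining power and the distribution of firm productivity are identified nonparametrically from two wages per worker, together with the worker's job status at two dates. Worker effects are unrestricted, and wage growth contains an independent shock with an arbitrary unknown distribution. Extensions cover wage posting and, when job durations are recorded, an unknown discount rate and an unrestricted wage-setting rule. We also give a consistent estimator.
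\end{abstract}

\noindent\emph{Keywords}: On-the-job search, Bargaining power, Nonparametric identification, Order statistics, Cross-sum

\section{Introduction}\label{sec:intro}

We study the wage equation of the sequential auction model:
\begin{equation}\label{eq:wage}
W=h+P-\int_Q^P\gamma\big(1-F(x)\big)\,dx,\qquad \gamma(y)=(1-\beta)\,\frac{c+y}{c+\beta y}.
\end{equation}
Here $W$ is a log wage, $P$ is the log productivity of the employer, and $Q$ is that of the best rival firm the worker has met. Firms are drawn from a distribution $F$, the constant $c$ measures search frictions, and $\beta\in[0,1]$ is the worker's bargaining power. The term $h$ collects ability, human capital and measurement error. A household survey records $W$ and changes of employer, but none of $h$, $P$ and $Q$. We ask whether such data determine $\beta$ and $F$.

The model is due to \citet{PR02} for $\beta=0$, and bargaining was added by \citet{DF05} and \citet{CPR06}. Separating bargaining power from productivity is an old difficulty. Without on-the-job search, accepted wages cannot tell a larger share from a larger surplus unless functional forms are imposed \citep{Flinn06}. With on-the-job search, the literature has taken two routes. One uses employers: \citet{CPR06} measure firm output, while \citet{BFPR14} and \citet{DKSS23} observe many workers in each firm. The other uses workers alone and specifies the distributions parametrically \citep{DF05,Yam10}. These studies recognize that wage growth within and between jobs is informative about $\beta$. To our knowledge, it has remained open whether that information identifies the model nonparametrically.\footnote{The closest result we know concerns wage posting, the case $\beta=1$. \citet{Bar08} identifies the offer distribution from the infinite sequence of mean wage gains at successive job changes. He does not require Poisson arrivals, so our results do not contain his.}

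We show that it does. The researcher needs a worker's wage on leaving unemployment and at one later date, the worker's job status at that date, and one further check on whether the worker is still with the first employer. No firm is identified and no output is measured. The level of $h$ is unrestricted. Its change must be independent of the search process, but it need not be symmetric or have a mean, and its characteristic function (ch.f.) may vanish.

The obstacle is that a renegotiated raise looks like any other wage change. We therefore compare the same wage change in two groups: workers who stay until the second date, and those who also stay until the later check. The shock has the same distribution in both groups, while the raise does not. Cross-multiplying ch.f.s removes the shock and leaves an equality between two \emph{cross-sums}, a device due to \citet{CLX24} in the context of order statistics. Some workers receive no offer, so the raise has an atom at zero. This turns the equality into a nonlinear Volterra equation, whose solution we prove to be unique. The wage growth of movers then gives $\beta$ in closed form.

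We extend the result in two directions. If $h$ is independent of search in levels, the model is identified for all $\beta\in[0,1]$, including wage posting. If job durations are recorded over some interval, the whole wage-setting rule is identified without using \eqref{eq:wage}. This covers the linear-utility model of \citet{CPR06} and also recovers the discount rate.

Section~\ref{sec:examples} presents two examples and Section~\ref{sec:main} contains the identification results. Section~\ref{sec:est} gives an estimator and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

\section{Motivating Examples}\label{sec:examples}

Everything below may be read conditionally on observed worker characteristics.

\begin{example}[Offer matching and bargaining]\label{ex:bargain}
A worker with log utility and discount rate $\rho$ meets other firms at rate $\lambda$, is laid off at rate $\delta$, and is forced to change employer at rate $\kappa$. When two firms compete, the more productive one wins. The worker receives the most that the loser could offer, plus a share $\beta$ of the difference between the two match values. The resulting wage is \eqref{eq:wage} with $c=(\rho+\delta+\kappa)/\lambda$. This is the continuous-time form of the wage equation of \citet{BFPR14}.\footnote{If $J(p)$ is the value of being paid the whole output at a firm of type $p$, then $1/J'=\rho+\delta+\kappa+\lambda\beta(1-F)$. Subtracting the Bellman equation for $J(P)$ from that for the contract worth $\beta J(P)+(1-\beta)J(Q)$ gives \eqref{eq:wage}.} In that paper $h$ is the sum of a worker effect, an experience profile and a persistent shock. Dividing wage growth between search and human capital requires $\beta$, $F$ and the distribution of the change in $h$.

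With linear utility, as in \citet{CPR06}, productivity is measured in levels and
\begin{equation}\label{eq:linear}
W=h+\log\Big(P-\int_Q^P\gamma\big(1-F(x)\big)\,dx\Big).
\end{equation}
\end{example}

\begin{example}[Wage posting]\label{ex:posting}
If firms do not respond to outside offers, as in \citet{BM98}, then $W=h+P$, where $P$ is now the posted log wage. This is \eqref{eq:wage} with $\beta=1$. A worker's successive wages are record values from $F$, observed through $h$. Whether employers match offers is itself an empirical question, so we do not assume that the researcher knows whether $\beta<1$.
\end{example}

\section{The Model and Main Results}\label{sec:main}

We first treat \eqref{eq:wage} with a known discount rate. Section~\ref{subsec:ext} turns to wage posting and to general wage rules.

\subsection{The Setup}

Time is measured from the date at which a worker leaves unemployment. The reservation productivity is normalized to zero.\footnote{Firms below this level never affect a wage or a transition, so $F$ and $\lambda$ refer to acceptable firms; see \citet{FH82}.}

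\begin{assumption}[Search process]\label{as:search}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item $F$ is a continuous distribution function with $F(0)=0$ and a finite mean. The initial state is $(P_0,Q_0)$, with $P_0\sim F$ and $Q_0=0$.
\item Offers, forced moves and layoffs arrive as Poisson processes with rates $\lambda>0$, $\kappa\ge0$ and $\delta\ge0$. Each offer and each forced move carries a draw $z$ from $F$. All processes and draws are independent.
\item An offer $z>P$ takes the worker to the new firm, with state $(z,P)$. An offer $z\le P$ changes the state to $(P,\max\{Q,z\})$. A forced move leads to the state $(z,0)$. A layoff ends the employment spell.
\end{enumerate}
\end{assumption}

We call the arrivals and draws, including $P_0$, the \emph{search history}. The distribution $F$ need not have a density, and its support may be unbounded or disconnected.

Fix two dates $0<t<t'$.

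\begin{assumption}[Wage rule]\label{as:wage}
For $\tau\in\{0,t\}$, the log wage $W_\tau$ is given by \eqref{eq:wage} evaluated at $(h_\tau,P_\tau,Q_\tau)$, where $\beta\in[0,1]$, $c=(\rho+\delta+\kappa)/\lambda$ and $\rho>0$.
\end{assumption}

\begin{assumption}[Shock to wage growth]\label{as:shock}
$\eta:=h_t-h_0$ is independent of the search history.
\end{assumption}

This allows any fixed effect, any experience profile, and any serial dependence in productivity shocks and reporting errors that are independent of search. It rules out returns to tenure other than those generated by renegotiation.

Let $\cE$ be the event that there is no layoff by date $t$. Let $\cS$ and $\cS'$ be the events that the first job is still in progress at $t$ and at $t'$. The researcher observes $W_0$, the indicators of $\cE\supset\cS\supset\cS'$, and, on $\cE$, the wage $W_t$. Forced and voluntary moves are not distinguished.

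A \emph{structure} consists of the parameters and the joint distribution of $(h_0,h_t)$ with the search history. A feature is \emph{identified} if any two structures that satisfy the maintained assumptions and generate the same distribution of observables agree on it. Objects belonging to a second structure carry a tilde.

\subsection{Nonparametric Identification}

Mobility depends only on the ranks of the firms, so the three rates can be recovered first.

\begin{lemma}\label{lem:rates}
Under Assumption~\ref{as:search}, the probabilities of $\cE$, $\cS$ and $\cS'$ determine $(\lambda,\kappa,\delta)$.
\end{lemma}

Define
\[
\Lambda(x)=\int_0^x\gamma\big(1-F(z)\big)\,dz,\qquad \psi(x)=x-\Lambda(x).
\]
Then $W=h+\psi(P)+\Lambda(Q)$, which is the decomposition into destination and origin effects used by \citet{DKSS23}. The observed wage change is
\begin{equation}\label{eq:change}
\Delta:=W_t-W_0=\eta+Y,\qquad Y:=\psi(P_t)-\psi(P_0)+\Lambda(Q_t).
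\end{equation}
We let offers and forced moves continue after a layoff, so that $Y$ is always defined and is independent of $\cE$. For a stayer, $Y$ equals the raise $\Lambda(Q_t)\ge0$.

If $\beta=1$, the raise is zero. If $\beta<1$, then $\gamma$ is bounded and bounded away from zero on $[0,1]$, so $\Lambda$ is an increasing bijection of $[0,\infty)$. In that case
\[
G:=F\circ\Lambda^{-1}
\]
is a continuous distribution function with $G(0)=0$ and a finite mean.

Let $R$ and $R'$ have the distributions of $Y$ given $\cS$ and given $\cS'$. Put $\ell=\lambda t$ and $m=\lambda(t'-t)$, and for $u\in[0,1]$ set
\begin{equation}\label{eq:ab}
a(u)=1+\ell\int_0^u e^{\ell v}(1-v)\,dv,\qquad
b(u)=1+\ell\int_0^u e^{\ell v}\,\frac{1-e^{-m(1-v)}}{1-e^{-m}}\,dv .
\end{equation}

\begin{lemma}\label{lem:raises}
Under Assumptions~\ref{as:search} and \ref{as:wage} with $\beta<1$, for every $x\ge0$,
\[
\Prob(R\le x)=\frac{a(G(x))}{a(1)},\qquad \Prob(R'\le x)=\frac{b(G(x))}{b(1)} .
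\]
\end{lemma}

The two distributions differ because of selection. A worker who stays longer tends to be at a better firm, and a better firm can match a better offer. Neither distribution is observed, since each is convolved with that of $\eta$. The next lemma removes $\eta$.

\begin{lemma}\label{lem:cross}
Suppose that two structures satisfy Assumptions~\ref{as:search}--\ref{as:shock} and generate the same distribution of observables. Taking $R,R',\tilde R,\tilde R'$ to be independent,
\begin{equation}\label{eq:cross}
R+\tilde R'\ \stackrel{d}{=}\ \tilde R+R' .
\end{equation}
\end{lemma}

The data give the corresponding identity of ch.f.s only near the origin, because the ch.f.\ of $\eta$ may vanish elsewhere. This is enough, since raises are nonnegative. No tail condition is needed.

\begin{lemma}\label{lem:unique}
Suppose that two structures satisfy Assumptions~\ref{as:search} and \ref{as:wage}, have the same $\lambda$, and satisfy \eqref{eq:cross}. Then either $\beta=\tilde\beta=1$, or $\beta,\tilde\beta<1$ and $G=\tilde G$.
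\end{lemma}

To see why, consider the first point at which $G$ and $\tilde G$ separate. Just beyond it, a discrepancy can enter a cross-sum in two ways: one raise is near that point and the other is exactly zero, or the other is small and positive. The first effect has the weight of an atom, while the second has vanishing weight, so they cannot cancel. Near zero the argument is more delicate, because $b'-a'$ vanishes there and the first effect is itself small. The proof shows that the second is smaller still.

It remains to separate $G$ into $\beta$ and $F$. Let $\sigma$ be the time elapsed at date $t$ since the last forced move, with $\sigma=t$ if there has been none. Its distribution depends only on $\kappa$. Define
\[
w(u)=u\,\E\big[1-e^{-\lambda\sigma(1-u)}\big],\qquad
K(u)=\E\big[e^{-\lambda\sigma(1-u)}\big(1+\lambda\sigma u(1-u)\big)\big].
\]

\begin{lemma}\label{lem:mean}
Under Assumptions~\ref{as:search} and \ref{as:wage} with $\beta<1$, $Y$ is integrable, $0<\int_0^\infty w(G)\,dy<\infty$, and
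\begin{align}
\frac{\beta}{1-\beta}&=\frac{\displaystyle \E Y-\int_0^\infty\Big[1-K(G)-\frac{1-G}{c+1-G}\,w(G)\Big]dy}{\displaystyle\int_0^\infty w(G)\,dy},\label{eq:beta}\\
\Lambda^{-1}(y)&=\int_0^y\Big[\frac{\beta}{1-\beta}+\frac{c}{c+1-G(z)}\Big]dz .\label{eq:inverse}
\end{align}
\end{lemma}

Equation \eqref{eq:beta} gives $\beta$, and \eqref{eq:inverse} then gives $F=G\circ\Lambda$. The lemmas together yield the main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:search}--\ref{as:shock} hold and let $\rho$ be known. Then $\lambda$, $\kappa$, $\delta$, the bargaining power $\beta$ and the distribution of $\eta$ are identified. If $\beta<1$, then $F$ is identified as well.
\end{theorem}

\subsubsection*{Discussion on Shares and Surpluses}

The ambiguity discussed by \citet{Flinn06} survives in part of our data. Raises alone, however accurately measured, cannot distinguish a larger share from a larger surplus.

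\begin{proposition}\label{prop:stayers}
Let Assumptions~\ref{as:search}--\ref{as:shock} hold with $\beta<1$. For every $\tilde\beta\in[0,1)$ there is a structure with bargaining power $\tilde\beta$ and the same $\rho$ that generates the same joint distribution of job transitions and of $\Delta$ on $\cS$.
\end{proposition}

Stayers identify the part of a productivity difference that a worker obtains through competition between firms. Movers reveal how the remainder is shared. Theorem~\ref{thm:main} needs both groups.

\subsection{Extensions of the Identification Result}\label{subsec:ext}

Under wage posting there are no raises, and the wage change of a mover is a spacing between two ordered draws. A spacing need not determine the parent distribution \citep{Ros72}. Wage levels supply the missing information if there is no sorting.

\begin{assumption}[No sorting]\label{as:levels}
The pair $(h_0,h_t)$ is independent of the search history. If $\beta=1$, the location of $F$ is normalized so that its support has infimum zero.
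\end{assumption}

\begin{theorem}\label{thm:levels}
Let Assumptions~\ref{as:search}, \ref{as:wage} and \ref{as:levels} hold and let $\rho$ be known. For every $\beta\in[0,1]$, the parameters $(\lambda,\kappa,\delta,\beta,F)$ and the joint distribution of $(h_0,h_t)$ are identified.
\end{theorem}

For $\beta=1$ the proof applies the method of \citet{CLX24}, which conditions a cross-sum on the lower end of its support. Here stayers provide the second term of the cross-sum, which allows $h_0$ and $h_t$ to differ.

We next drop the functional form of the wage rule. Write $U_\tau=F(P_\tau)$ and $V_\tau=F(Q_\tau)$ for the two ranks.

\begin{assumption}[General wage rule]\label{as:general}
For $\tau\in\{0,t\}$, $W_\tau=h_\tau+\omega(U_\tau,V_\tau)$. The unknown Borel function $\omega$ on $\{0\le v\le u<1\}$ is nondecreasing in $v$, and both $\omega(u,0)$ and $\omega(u,u)$ are integrable in $u$.
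\end{assumption}

The starting wage $\omega(u,0)$ need not be monotone. Better firms may pay less at first because they promise larger raises. In return for this generality we need job durations, which are known to be informative about a firm's rank \citep{RvdB03}.

\begin{theorem}\label{thm:general}
Let Assumptions~\ref{as:search}, \ref{as:shock} and \ref{as:general} hold. Suppose that on $\cE$ the researcher also observes when the job held at date $t$ ends, censored at $t'$. Then $\lambda$, $\kappa$, $\delta$ and the distribution of $\eta$ are identified. Up to one common additive constant, so are $\omega(u,0)$ for almost every $u$ and $\omega(u,v)$ for almost every $(u,v)$.
\end{theorem}

In the linear-utility model \eqref{eq:linear}, the reservation productivity is an unknown level $p_0\ge0$. It replaces zero in Assumption~\ref{as:search}, so that $F(p_0)=0$.

\begin{corollary}\label{cor:struct}
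Let the hypotheses of Theorem~\ref{thm:general} hold, and let wages be known to follow \eqref{eq:wage}, or known to follow \eqref{eq:linear}, with $\rho>0$ unknown. Then $\beta$ is identified, and so is $\rho$ if $\beta<1$. The distribution $F$ is identified up to location under \eqref{eq:wage} and up to scale under \eqref{eq:linear}.
\end{corollary}

Since $\omega$ is identified without either equation, both can be tested. For example, \eqref{eq:wage} requires the raise $\omega(u,v)-\omega(u,0)$ not to depend on $u$.

\section{Nonparametric Estimation}\label{sec:est}

The proof of Theorem~\ref{thm:main} suggests an estimator that requires no model for $\eta$. Let $\vartheta=(\lambda,\kappa,\delta,\beta,F)$. For $j\in\{\cE,\cS,\cS'\}$ and a sample of $N$ workers, define
\[
\hat\varphi_j(r)=\frac1N\sum_{n=1}^N e^{ir\Delta_n}\mathbf 1_{j,n},\qquad
\varphi_j(r;\vartheta)=\E_\vartheta\big[e^{irY}\mathbf 1_j\big].
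\]
The estimator $\hat\vartheta_N$ is any measurable minimizer over a set $\Theta$ of
\[
\hat C_N(\vartheta)=\sum_j\big|\hat\varphi_j(0)-\varphi_j(0;\vartheta)\big|^2
+\sum_{j,k}\int_{-1}^1\big|\hat\varphi_j(r)\varphi_k(r;\vartheta)-\hat\varphi_k(r)\varphi_j(r;\vartheta)\big|^2dr .
\]

\begin{assumption}[Consistency]\label{as:cons}
Workers are i.i.d. The set $\Theta$ contains the true value $\vartheta_0$ and is compact when $F$ is given the supremum norm. Each of its elements satisfies Assumptions~\ref{as:search} and \ref{as:wage} with $\beta<1$ and the known $\rho$.
\end{assumption}

\begin{theorem}\label{thm:cons}
Under Assumptions~\ref{as:search}--\ref{as:shock} and \ref{as:cons}, $\hat\vartheta_N\to\vartheta_0$ almost surely. In particular, $\hat\beta_N$ is strongly consistent and $\hat F_N$ is strongly uniformly consistent.
\end{theorem}

\section{Conclusion}\label{sec:concl}

Bargaining power in the sequential auction model is identified from a short panel of workers, without employer data and without parametric distributions. Later mobility separates renegotiated raises from other wage changes, and the wage gains of movers separate the worker's share from the surplus. The results assume that observably identical workers face the same arrival rates and the same distribution of firms. Unobserved heterogeneity in these, and rates of convergence for the estimator, are not treated here.

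\begin{thebibliography}{99}

\bibitem[Bagger et~al.(2014)]{BFPR14}
Bagger, J., Fontaine, F., Postel-Vinay, F., and Robin, J.-M. (2014). Tenure, experience, human capital, and wages: A tractable equilibrium search model of wage dynamics. \emph{American Economic Review}, 104(6).

\bibitem[Barlevy(2008)]{Bar08}
Barlevy, G. (2008). Identification of search models using record statistics. \emph{Review of Economic Studies}, 75(1).

\bibitem[Burdett and Mortensen(1998)]{BM98}
Burdett, K. and Mortensen, D.~T. (1998). Wage differentials, employer size, and unemployment. \emph{International Economic Review}, 39(2).

\bibitem[Cahuc et~al.(2006)]{CPR06}
Cahuc, P., Postel-Vinay, F., and Robin, J.-M. (2006). Wage bargaining with on-the-job search: Theory and evidence. \emph{Econometrica}, 74(2).

\bibitem[Cho et~al.(2024)]{CLX24}
Cho, J., Luo, Y., and Xiao, R. (2024). Deconvolution from two order statistics. arXiv:2403.17777.

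\bibitem[Dey and Flinn(2005)]{DF05}
Dey, M.~S. and Flinn, C.~J. (2005). An equilibrium model of health insurance provision and wage determination. \emph{Econometrica}, 73(2).

\bibitem[Di Addario et~al.(2023)]{DKSS23}
Di Addario, S., Kline, P., Saggio, R., and S{\o}lvsten, M. (2023). It ain't where you're from, it's where you're at: Hiring origins, firm heterogeneity, and wages. \emph{Journal of Econometrics}, 233(2).

\bibitem[Flinn(2006)]{Flinn06}
Flinn, C.~J. (2006). Minimum wage effects on labor market outcomes under search, matching, and endogenous contact rates. \emph{Econometrica}, 74(4).

\bibitem[Flinn and Heckman(1982)]{FH82}
Flinn, C.~J. and Heckman, J.~J. (1982). New methods for analyzing structural models of labor force dynamics. \emph{Journal of Econometrics}, 18(1).

\bibitem[Postel-Vinay and Robin(2002)]{PR02}
Postel-Vinay, F. and Robin, J.-M. (2002). Equilibrium wage dispersion with worker and employer heterogeneity. \emph{Econometrica}, 70(6).

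\bibitem[Ridder and van~den Berg(2003)]{RvdB03}
Ridder, G. and van den Berg, G.~J. (2003). Measuring labor market frictions: A cross-country comparison. \emph{Journal of the European Economic Association}, 1(1).

\bibitem[Rossberg(1972)]{Ros72}
Rossberg, H.~J. (1972). Characterization of the exponential and the Pareto distributions by means of some properties of the distributions which the differences and quotients of order statistics are subject to. \emph{Mathematische Operationsforschung und Statistik}, 3(3).

\bibitem[Yamaguchi(2010)]{Yam10}
Yamaguchi, S. (2010). Job search, bargaining, and wage dynamics. \emph{Journal of Labor Economics}, 28(3).

\end{thebibliography}

\appendix
\section{Proofs}

Throughout, $\phi_X$ denotes the ch.f.\ of $X$. Since $F$ is continuous, the ranks of all draws are independent and uniform on $(0,1)$.

\subsection{Supplementary Results}

The first lemma is classical.

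\begin{lemma}\label{lem:halfline}
A finite complex measure on $[0,\infty)^k$ whose Fourier transform vanishes on a nonempty open subset of $\mathbb R^k$ is zero. In particular, the ch.f.\ of a random vector that is bounded below is nonzero on a dense set.
\end{lemma}

\begin{proof}
For $k=1$, the transform extends to a function that is holomorphic in the upper half-plane and continuous up to the real axis. If it vanishes on an interval, its extension by zero across that interval is holomorphic by Morera's theorem. It therefore vanishes identically. For general $k$, start from an open box on which the transform vanishes and apply the case $k=1$ to one variable at a time.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $a$ and $b$ be given by \eqref{eq:ab}, and let $d=b-a$. Then $d(0)=0$ and $d$ is strictly increasing on $[0,1]$. For each $\bar u\in(0,1)$ there are $k_1,k_2>0$ such that, whenever $0\le u\le v\le\bar u$,
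\[
k_1v(v-u)\le d(v)-d(u)\le k_2v(v-u),\qquad 0\le a(v)-a(u)\le k_2(v-u).
\]
\end{lemma}

\begin{proof}
We have $d'(v)=\ell e^{\ell v}g(v)$, where
\[
g(v)=\frac{1-e^{-m(1-v)}}{1-e^{-m}}-(1-v).
\]
The function $g$ is strictly concave and vanishes at $0$ and $1$. Hence $g>0$ on $(0,1)$, and $v\,g(\bar u)/\bar u\le g(v)\le v\,g'(0)$ on $[0,\bar u]$. Integrate, using $v(v-u)\le v^2-u^2\le2v(v-u)$. The bound on $a$ holds because $0\le a'\le\ell e^\ell$.
\end{proof}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
First, $\Prob(\cE)=e^{-\delta t}$ gives $\delta$. A job of rank $u$ ends at rate $\delta+\kappa+\lambda(1-u)$. The first job therefore lasts beyond $\tau$ with probability $e^{-(\delta+\kappa)\tau}\chi(\lambda\tau)$, where $\chi(x)=\int_0^1e^{-xy}dy$. Thus
\[
\frac{\log\Prob(\cS')}{t'}-\frac{\log\Prob(\cS)}{t}=\frac{\log\chi(\lambda t')}{t'}-\frac{\log\chi(\lambda t)}{t}.
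\]
The derivative of the right side in $\lambda$ is $(\log\chi)'(\lambda t')-(\log\chi)'(\lambda t)$. This is positive, because the Laplace transform of a nondegenerate distribution is strictly log-convex. So $\lambda$ is determined, and $\Prob(\cS)$ then gives $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:raises}]
Let $V$ be the highest rank among the offers received by date $t$, with $V=0$ if there are none. It has an atom $e^{-\ell}$ at zero and density $\ell e^{-\ell}e^{\ell v}$ on $(0,1)$.

For $s\ge0$, the first job lasts beyond $t+s$ exactly when three things hold: there is no layoff or forced move by $t+s$, $U_0\ge V$, and no offer in $(t,t+s]$ exceeds $U_0$. Given $V=v$, this event has probability
\[
e^{-(\delta+\kappa)(t+s)}\int_v^1e^{-\lambda s(1-u)}\,du .
\]
The ratio of this expression to its value at $v=0$ is $1-v$ for $s=0$, and is $(1-e^{-m(1-v)})/(1-e^{-m})$ for $s=t'-t$. By Bayes' rule, the distribution function of $V$ is $a/a(1)$ given $\cS$, and $b/b(1)$ given $\cS'$.

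On $\cS$ we have $Y=\Lambda(Q_t)$ and $V=F(Q_t)$. For $x\ge0$, the events $\{Y\le x\}$ and $\{V\le G(x)\}$ therefore agree on $\cS$ up to a null set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
By \eqref{eq:change} and Assumption~\ref{as:shock}, the ch.f.s of $\Delta$ given $\cS$ and given $\cS'$ are
\[
\phi_\eta\phi_R=\phi_{\tilde\eta}\phi_{\tilde R},\qquad \phi_\eta\phi_{R'}=\phi_{\tilde\eta}\phi_{\tilde R'} .
\]
Hence $\phi_\eta\phi_{\tilde\eta}\,(\phi_R\phi_{\tilde R'}-\phi_{\tilde R}\phi_{R'})=0$. Near the origin $\phi_\eta\phi_{\tilde\eta}\ne0$, so the two sides of \eqref{eq:cross} have the same ch.f.\ there. Both sides are nonnegative, so Lemma~\ref{lem:halfline} applies to the difference of their distributions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Suppose that $\beta=1$ and $\tilde\beta<1$. Then $R=R'=0$, and \eqref{eq:cross} says that $\tilde R$ and $\tilde R'$ have the same distribution. This is false, since their atoms at zero are $1/a(1)>1/b(1)$. By symmetry, it remains to treat $\beta,\tilde\beta<1$.

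\textbf{Step 1.} The functions $a$, $b$ and $d=b-a$ are the same in both structures. Let $A$, $B$ and $D$ be the positive measures on $[0,\infty)$ with distribution functions $a\circ G$, $b\circ G$ and $d\circ G$. Define $\tilde A$, $\tilde B$ and $\tilde D$ from $\tilde G$ in the same way. The measure $A$ has a unit atom at zero, and $D=B-A$ has no atom there.

By Lemma~\ref{lem:raises}, \eqref{eq:cross} reads $A*\tilde B=\tilde A*B$. Subtracting $A*\tilde A+A*D$ from both sides gives
\[
A*(\tilde D-D)=(\tilde A-A)*D .
\]
Write $\Delta_a=a\circ\tilde G-a\circ G$ and $\Delta_d=d\circ\tilde G-d\circ G$. Evaluating both measures on $[0,x]$, we obtain
\begin{equation}\label{eq:volterra}
\Delta_d(x)=\int_{(0,x]}\Delta_a(x-y)\,D(dy)-\int_{(0,x]}\Delta_d(x-y)\,A(dy).
\end{equation}

\textbf{Step 2.} Let $x_0=\sup\{x\ge0:G=\tilde G\text{ on }[0,x]\}$, and suppose that $x_0<\infty$. By continuity, $G=\tilde G$ on $[0,x_0]$. Moreover $G(x_0)<1$, since otherwise both functions would equal one beyond $x_0$.

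Fix $\bar u\in(G(x_0),1)$, and take $k_1,k_2$ from Lemma~\ref{lem:bounds}. Put $M=\max\{G,\tilde G\}$. For all small $\eps>0$ we have $M\le\bar u$ on $[0,x_0+\eps]$, and
\[
e:=\sup_{[0,x_0+\eps]}|\tilde G-G|>0 .
\]

Let $x\in(x_0,x_0+\eps]$ and $z=x-x_0$, so that $z\le\min\{x,\eps\}$. The integrands in \eqref{eq:volterra} vanish for $y\ge z$. Since $M$ is nondecreasing, Lemma~\ref{lem:bounds} gives
\begin{align*}
|\Delta_a(x-y)|&\le k_2e, & D((0,z])&\le k_2G(z)^2\le k_2M(x)G(\eps),\\
|\Delta_d(x-y)|&\le k_2M(x)e, & A((0,z])&\le k_2G(\eps).
\end{align*}
Combining these with the lower bound in the same lemma,
\[
k_1M(x)\,|\tilde G(x)-G(x)|\le|\Delta_d(x)|\le2k_2^2\,M(x)\,G(\eps)\,e .
\]
If $M(x)=0$, then $\tilde G(x)=G(x)$. Otherwise we may divide by $M(x)$. Taking the supremum over $x$ yields
\[
e\le 2k_2^2k_1^{-1}G(\eps)\,e .
\]
As $G(\eps)\to0$ when $\eps\downarrow0$, this contradicts $e>0$. Hence $G=\tilde G$.
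\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Put $\theta=\beta/(1-\beta)$. Then $1/\gamma(y)=\theta+c/(c+y)$. Since $\Lambda$ is continuously differentiable with derivative $\gamma(1-F)$, this proves \eqref{eq:inverse}. It also gives
\begin{equation}\label{eq:psi}
\psi(x)=\int_0^{\Lambda(x)}\Big[\theta-\frac{1-G(y)}{c+1-G(y)}\Big]dy .
\end{equation}
The functions $\psi$ and $\Lambda$ are Lipschitz. The variables $P_t$ and $Q_t$ are bounded by the sum of all draws up to date $t$, which has a finite mean. So $Y$ is integrable.

Given $\sigma$, consider the draw at the last forced move (or $P_0$ if there was none), together with the later offers, whose number is Poisson with mean $\lambda\sigma$. Then $P_t$ is the largest of these draws. The variable $Q_t$ is the second largest, or zero if there is only one. The probability that no draw has rank above $u$ is
\[
u\,\E e^{-\lambda\sigma(1-u)}=u-w(u).
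\]
The probability that at most one does is
\[
\E\Big[e^{-\lambda\sigma(1-u)}\big\{u\big(1+\lambda\sigma(1-u)\big)+(1-u)\big\}\Big]=K(u).
\]
Thus $\Lambda(P_0)$, $\Lambda(P_t)$ and $\Lambda(Q_t)$ have distribution functions $G$, $G-w(G)$ and $K(G)$ on $[0,\infty)$. By \eqref{eq:change}, \eqref{eq:psi} and Fubini's theorem,
\[
\E Y=\int_0^\infty\Big[\theta-\frac{1-G}{c+1-G}\Big]w(G)\,dy+\int_0^\infty\big[1-K(G)\big]\,dy .
\]
On $(0,1)$ we have $0<w(u)\le\ell(1-u)$. Since $G$ is continuous with $G(0)=0$ and a finite mean, $0<\int w(G)\,dy<\infty$. Solving for $\theta$ gives \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take two structures with the same distribution of observables. By Lemma~\ref{lem:rates} they have the same rates, and hence the same $c$. By Lemmas~\ref{lem:cross} and \ref{lem:unique}, either $\beta=\tilde\beta=1$, or $\beta,\tilde\beta<1$ and $G=\tilde G$.

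In both cases $\phi_R=\phi_{\tilde R}$, so $\phi_\eta\phi_R=\phi_{\tilde\eta}\phi_R$. By Lemma~\ref{lem:halfline}, $\phi_R\ne0$ on a dense set. By continuity, $\phi_\eta=\phi_{\tilde\eta}$.

Now let $\beta,\tilde\beta<1$. The ch.f.\ of $\Delta$ given $\cE$ is $\phi_\eta\phi_Y$, so $\phi_Y=\phi_{\tilde Y}$ near the origin. Both variables are integrable, and differentiating at zero gives $\E Y=\E\tilde Y$. Then \eqref{eq:beta} gives $\beta=\tilde\beta$, and \eqref{eq:inverse} gives $\Lambda=\tilde\Lambda$. Therefore $F=G\circ\Lambda=\tilde F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stayers}]
Keep the rates and the distribution of $\eta$. Let $\Xi(y)$ be the right side of \eqref{eq:inverse} with $\tilde\beta$ in place of $\beta$. Its derivative is bounded and bounded away from zero, so $\tilde F:=G\circ\Xi^{-1}$ satisfies Assumption~\ref{as:search}(a). By construction, $(\Xi^{-1})'=\tilde\gamma(1-\tilde F)$. Hence $\tilde\Lambda=\Xi^{-1}$ and $\tilde G=G$.

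Job transitions depend only on arrival times and ranks. On $\cS$ the raise is almost surely $G^{-1}(V_t)$, where $G^{-1}$ is the quantile function and $G^{-1}(0)=0$. Both are therefore the same in the two structures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Assumption~\ref{as:levels} implies Assumption~\ref{as:shock}. By Theorem~\ref{thm:main}, the rates and $\beta$ are identified, and so is $F$ if $\beta<1$.

\textbf{Step 1.} Let $\beta=1$, and take two structures with the same distribution of observables. Let $Z$ have the distribution of $P_0$ given $\cS$. It has the same support as $F$. Given $\cE$, the pair $(W_0,W_t)$ is distributed as $(h_0,h_t)+(P_0,P_t)$. Given $\cS$, it is distributed as $(h_0,h_t)+(Z,Z)$. In both cases the summands are independent.

Cross-multiplying the bivariate ch.f.s near the origin and applying Lemma~\ref{lem:halfline} with $k=2$, we obtain
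\begin{equation}\label{eq:cross2}
(P_0+\tilde Z,\ P_t+\tilde Z)\ \stackrel d=\ (\tilde P_0+Z,\ \tilde P_t+Z),
\end{equation}
where $Z$ and $\tilde Z$ are independent of the other variables. For $x>0$, we have $\Prob(P_t-P_0\le x\mid P_0)=\Gamma(F(x+P_0))$, where
\[
\Gamma(u)=e^{-\kappa t}e^{-\ell(1-u)}+u\int_0^t\kappa e^{-\kappa s}e^{-\lambda s(1-u)}\,ds
\]
is known, continuous and strictly increasing.

Condition both sides of \eqref{eq:cross2} on the first coordinate being at most $\eps$. This event has positive probability by the normalization. Consider the conditional probability that the second coordinate minus the first is at most $x$. On the left it lies between $\Gamma(F(x))$ and $\Gamma(F(x+\eps))$, and on the right the same holds with $\tilde F$. Letting $\eps\downarrow0$ gives $F(x)=\tilde F(x)$.

\textbf{Step 2.} For every $\beta$, the distribution of $(W_0-h_0,\,W_t-h_t)$ given $\cE$ is now identified. This vector is bounded below. That is clear for $\beta=1$, and for $\beta<1$ it follows from \eqref{eq:psi}, which gives $\psi\ge-c^{-1}\int_0^\infty(1-G)\,dy$. By Lemma~\ref{lem:halfline} its ch.f.\ is nonzero on a dense set. Division and continuity determine the ch.f.\ of $(h_0,h_t)$.
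\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:rates} gives the rates. These determine the distribution of all ranks in the search history.

\textbf{Step 1.} Let $T$ be the remaining duration of the job held at date $t$. Given $\eta$ and the history up to $t$, it is exponential with rate $\delta+\kappa+\lambda(1-U_t)$. For $j\in\{\cS,\cE\}$, a Borel set $I$ and $0<s<t'-t$,
\[
e^{(\delta+\kappa)s}\,\Prob(\Delta\in I,\ T>s\mid j)=\int_0^1e^{-\lambda s(1-u)}\,\Prob(\Delta\in I,\ U_t\in du\mid j).
\]
The left side is known. The right side is an entire function of $s$, and is the Laplace transform of a finite measure. The joint distribution of $(\Delta,U_t)$ given $j$ is therefore identified.

\textbf{Step 2.} Given $\cS$ and $U_t=u$,
\[
\Delta=\eta+\omega(u,V_t)-\omega(u,0),\qquad \Prob(V_t\le v\mid \cS,U_t=u)=e^{-\ell(u-v)}\quad(0\le v\le u).
\]
Thus, given $\cS$ and $U_t\le\eps$, we have $\Delta=\eta$ with probability at least $e^{-\ell\eps}$. Letting $\eps\downarrow0$ identifies the distribution of $\eta$.

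For almost every $u$, the conditional ch.f.\ of the nonnegative variable $\omega(u,V_t)-\omega(u,0)$ is then known near the origin. By Lemma~\ref{lem:halfline}, its distribution is known. Two nondecreasing functions of the same random variable that have the same distribution agree almost surely. Since $V_t$ has a positive density on $(0,u)$, the difference $\omega(u,v)-\omega(u,0)$ is identified for almost every $(u,v)$.

\textbf{Step 3.} On $\cE$ we have $\Delta=\eta+Y$, where
\[
Y=\big[\omega(U_t,V_t)-\omega(U_t,0)\big]+\omega(U_t,0)-\omega(U_0,0).
\]
The rank $U_t$ has a bounded density, so each term is integrable by Assumption~\ref{as:general}. Dividing by $\phi_\eta$ near the origin and differentiating identifies $\E[Y\mid U_t]$. The conditional mean of the bracket is identified by Step 2, because the bracket vanishes when $V_t=0$ and $(U_t,V_t)$ has a joint density on $\{V_t>0\}$.

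Let $\Psi(u)=\tilde\omega(u,0)-\omega(u,0)$ be the difference between two candidates, adjusted by a constant so that $\int_0^1\Psi=0$. We have shown that
\[
\E[\Psi(U_t)-\Psi(U_0)\mid U_t]=0 .
\]
The distribution of $(U_0,U_t)$ has three parts. Stayers lie on the diagonal and contribute nothing. Movers with no forced move have density $g_1(u)=e^{-\kappa t}\ell e^{-\ell(1-u)}$ at $(z,u)$ for $z<u$. After a forced move, $U_0$ is uniform and independent of $U_t$, so this part has some density $g_2(u)\ge0$ that is free of $z$. Therefore, for almost every $u$,
\[
g_1(u)\int_0^u\big[\Psi(u)-\Psi(z)\big]\,dz+g_2(u)\Psi(u)=0 .
\]
With $L(u)=\int_0^u\Psi$, this reads $L'=L\,g_1/(ug_1+g_2)$. The coefficient lies between $0$ and $1/u$, and $L(1)=0$. By Gronwall's inequality, $L=0$ on $(0,1]$. Hence $\Psi=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:struct}]
Let $p$ be the quantile function of $F$ on $(0,1)$, and let $\Lambda$ be the integral of $\gamma(1-F)$ from the reservation productivity. For $0<v\le u$, the quantity $\psi(p(u))+\Lambda(p(v))$ equals $\omega(u,v)$ under \eqref{eq:wage} and $e^{\omega(u,v)}$ under \eqref{eq:linear}. At $v=0$ the second term is absent.

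Theorem~\ref{thm:general} therefore identifies $\Lambda\circ p$ and $p=\psi\circ p+\Lambda\circ p$ almost everywhere. Under \eqref{eq:wage}, $p$ is determined up to an additive constant. Under \eqref{eq:linear}, both functions are determined up to a common positive factor. This proves the claims about $F$.

As Stieltjes measures on $(0,1)$,
\[
d(\Lambda\circ p)(u)=\gamma(1-u)\,dp(u).
\]
Since $F$ is continuous, $p$ is strictly increasing, so $dp$ charges every interval. The continuous function $\gamma$ is thus identified on $[0,1]$. Finally, $\gamma(0)=1-\beta$. If $\beta<1$, then $\gamma(1)/\gamma(0)=(c+1)/(c+\beta)$ is strictly decreasing in $c$. This determines $c$, and hence $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $C$ be the criterion obtained from $\hat C_N$ by replacing $\hat\varphi_j$ with its expectation $\phi_\eta\,\varphi_j(\cdot\,;\vartheta_0)$. All the functions involved are bounded by one in modulus. The strong law of large numbers, Fubini's theorem and dominated convergence therefore give $\sup_\Theta|\hat C_N-C|\to0$ almost surely.

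The function $C$ is continuous. Indeed, let $\vartheta_n\to\vartheta$ in $\Theta$. The distribution of arrival times and ranks on $[0,t']$ converges in total variation. The quantile functions of $F_n$ converge outside a countable set, and $\Lambda_n\to\Lambda$ locally uniformly. So $Y$, as a function of arrival times and ranks, converges almost surely. Hence $\varphi_j(r;\vartheta_n)\to\varphi_j(r;\vartheta)$ for each $r$, and $C(\vartheta_n)\to C(\vartheta)$.

Clearly $C(\vartheta_0)=0$. Suppose that $C(\vartheta)=0$. The first sum and Lemma~\ref{lem:rates} show that $\vartheta$ has the true rates. The second sum shows that, near the origin,
\[
\varphi_j(r;\vartheta_0)\,\varphi_k(r;\vartheta)=\varphi_k(r;\vartheta_0)\,\varphi_j(r;\vartheta)\qquad\text{for all }j,k .
\]
For $(j,k)=(\cS,\cS')$, Lemma~\ref{lem:halfline} turns this into \eqref{eq:cross}. By Lemma~\ref{lem:unique}, the two parameter values have the same $G$, and so the same $\varphi_{\cS}$. For $(j,k)=(\cS,\cE)$, it follows that they have the same $\varphi_{\cE}$ near the origin, and so the same $\E Y$. Lemma~\ref{lem:mean} gives $\vartheta=\vartheta_0$.

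Since $\Theta$ is compact, $C$ is bounded away from zero outside any neighborhood of $\vartheta_0$. Uniform convergence then implies that $\hat\vartheta_N\to\vartheta_0$ almost surely.
\end{proof}

\end{document}
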